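# Turing Conditions for a Boundary-fed System with Arbitrary Gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditions for the Turing instability of a one-dimensional steady state in a boundary-fed gel are derived without assuming weak gradients. For any two reacting species, we prove that every real eigenvalue of the nonuniform stability problem is an exact growth rate of a uniform system whose Jacobian is a weighted average of the local Jacobians. The resulting criterion is the best one based on the set of local Jacobians alone. For the two-variable model of the chlorine dioxide-iodine-malonic acid (CDIMA) reaction, we show that the pointwise Turing inequality, evaluated on the true concentration profiles, is necessary for a nonoscillatory instability however steep the profiles are. We sharpen this to a scalar self-adjoint test that includes longitudinal diffusion. We also prove that the inequality is generically sufficient when the interior gradients are slow. The customary locally uniform analysis is shown to be neither necessary nor sufficient.

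## I. INTRODUCTION

Sustained chemical Turing patterns [1,2] are produced in gels fed through their faces. The feed creates concentration gradients, so the state that loses stability is already structured in one direction. For the CDIMA reaction a realistic description is provided by the model of Lengyel, Rábai and Epstein (LRE) [3,4]. Its stability problem has variable coefficients and is not self-adjoint [5]. It is therefore usual to treat each slice of the gel as a separate uniform system.

Setayeshgar and Cross [6] tested this practice numerically. For one set of feeds, the locally uniform analysis predicted an unstable layer about one wavelength thick, while the full problem was stable. The correction proposed by Lengyel, Kádár and Epstein [7] did not remove the discrepancy. A pointwise test on the computed profiles did better, finding instability only within very thin fronts. This left open whether any local test can be trusted in general.

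The general analytical results available are asymptotic. Following earlier work on slow ramps [8], Krause *et al.* [9] and Gaffney *et al.* [10] derived local Turing conditions by a WKB expansion, for which Kováč and Klika [11] gave error estimates. These treatments exclude boundary layers and base states that vary on the diffusive scale, and the states found in Ref. [6] vary on just that scale. For a single step in the kinetics, local conditions have been put forward as a hypothesis [12]. Rigorous stability tests without a small parameter require a common quadratic Lyapunov function [13] or sign conditions on the Jacobian [14,15]. The closest to our work is the nodal argument of López-Gómez and Pardo [15] for predator-prey systems (see also Ref. [16]). It excludes a zero eigenvalue when each species, taken alone, is stable, which leaves out the self-activation needed for a Turing instability.

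In this article we obtain conditions that hold for arbitrary gradients. Section II proves a mean value theorem for real growth rates in any two-species system and shows that it is optimal. Section III puts the LRE model in a convenient form. Section IV derives necessary conditions and sufficient conditions for this model, and shows by examples that the locally uniform analysis fails in both directions. Section V gives our conclusions, and the longer proofs are in the Appendix.

## II. TURING INSTABILITY CONDITIONS

Consider a slab $0\le z\le w$, unbounded in the transverse directions, in which

$$
\sigma\,\partial_t u=f(u,v;z)+D_u\nabla^2u,\qquad \partial_t v=g(u,v;z)+D_v\nabla^2v. \tag{1}
$$

The concentrations are fixed at the faces, and $\sigma(z)\ge1$. A perturbation $\Phi(z)e^{i\mathbf k\cdot\mathbf r_\perp+\lambda t}$ of a steady state $u(z),v(z)$, with $\Phi=(\delta u,\delta v)^T$, satisfies

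$$
D(\Phi''-k^2\Phi)+J(z)\Phi=\lambda\Sigma(z)\Phi,\qquad \Phi(0)=\Phi(w)=0. \tag{2}
$$

Here $D=\mathrm{diag}(D_u,D_v)$, $\Sigma=\mathrm{diag}(\sigma,1)$, and $J=(a_{ij})$ is the Jacobian on the steady state. The coefficients need only be bounded and piecewise continuous. A scalar added to a matrix denotes a multiple of the identity. We call an eigenfunction with real $\lambda\ge0$ a *Turing mode*, and say that it grows if $\lambda>0$.

### A. Uniform background

For constant coefficients the growth rates solve

$$
\det(J-K^2D-\lambda\Sigma)=0,\qquad K^2=k^2+k_z^2 . \tag{3}
$$

The marginal values of $K^2$ are thus the eigenvalues of $M=D^{-1}J$. The kinetics are stable at $K=0$ when

$$
a_{11}+\sigma a_{22}<0,\qquad \det J>0. \tag{4}
$$

With $\tau=\mathrm{tr}\,M$ and $m=\sqrt{\det M}$, there is then an unstable band exactly when

$$
\tau>2m. \tag{5}
$$

The Turing wavelength is $2\pi/\sqrt m$.

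### B. Nonuniform background

Let $\mathcal H$ be the closed convex hull of the pairs $(J(z),\Sigma(z))$, that is, the set of their weighted averages across the gel.

**Theorem 1.** *If $\lambda$ is a real eigenvalue of Eq. (2) at wave number $k$, there are $(\bar J,\bar\Sigma)\in\mathcal H$ and $k_z\ge\pi/w$ such that*

$$
\det\left[\bar J-(k^2+k_z^2)D-\lambda\bar\Sigma\right]=0. \tag{6}
$$

*For no-flux boundaries the same holds with $k_z\ge0$.*

*Proof.* Write Eq. (2) as $\Phi''=N\Phi$, where $N=k^2+D^{-1}(\lambda\Sigma-J)$. Let $Y$ be the matrix solution of $Y''=NY$ with $Y(0)=0$ and $Y'(0)=I$. Define

$$
E=\det Y,\qquad F=\det Y',\qquad P=Y'\,\mathrm{adj}\,Y, \tag{7}
$$

where $\mathrm{adj}$ denotes the adjugate. These are the variables of the compound matrix method [17], and $\lambda$ is an eigenvalue exactly when $E(w)=0$.

For $2\times2$ matrices the adjugate is linear, so $P'=NY\,\mathrm{adj}\,Y+Y'\,\mathrm{adj}\,Y'$. Hence

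$$
P(z)=\int_0^z(EN+F)\,dz,\qquad \det P=EF. \tag{8}
$$

Both $E$ and $F$ are positive for small $z>0$. Let $z_*\le w$ be the first positive zero of $EF$, so that $P(z_*)$ is singular. Dividing by $\int_0^{z_*}E\,dz$ shows that $\bar N+k_z^2$ is singular. Here $\bar N$ is the average of $N$ over $(0,z_*)$ with the positive weight $E$, and $k_z^2=\int_0^{z_*}F\,dz\big/\int_0^{z_*}E\,dz>0$. This is Eq. (6).

To obtain the lower bound on $k_z$, fix $0<p<\pi/w$ and put $y=\cos p(z-w/2)>0$. The matrices $X=Y/y$ and $Z=yY'-y'Y$ satisfy $X'=Z/y^2$ and $Z'=y^2(N+p^2)X$. Therefore

$$
(Z\,\mathrm{adj}\,X)'=E\,(N+p^2)+y^{-2}\det Z. \tag{9}
$$

The same argument, at the first positive zero of $E\det Z$, gives Eq. (6) with $k_z>p$. Now let $p\to\pi/w$. The set $\mathcal H$ is compact and $-k_z^2$ is an eigenvalue of a bounded matrix, so a subsequence converges.

For no-flux boundaries take $Y(0)=I$ and $Y'(0)=0$, so that an eigenvalue means $F(w)=0$. If $\det N(0^+)\le0$, then $N(0^+)$ has a real nonpositive eigenvalue and Eq. (6) holds with the coefficients at $0^+$. Otherwise $E$ and $F$ are positive for small $z>0$, and Eq. (8) applies as before. ∎

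The function $E$ also detects instability.

**Lemma.** *If $E(w)<0$ at a real $\lambda_0$, then Eq. (2) has a real eigenvalue larger than $\lambda_0$ at the same $k$.*

*Proof.* For large $\lambda$, every average $\bar N$ has positive trace and determinant, and so has no nonpositive eigenvalue. By Theorem 1 on each interval $[0,z]$, $E$ has no positive zero. Thus $E(w)>0$ for large $\lambda$, and $E(w)$ is continuous in $\lambda$. ∎

Theorem 1 has a converse. Suppose that a finite convex combination $\bar J$ of given Jacobians is such that $D^{-1}\bar J$ has real eigenvalues $\mu_-<\mu_+$, with $\mu_+>\pi^2/w^2$. For the uniform medium $\bar J$ at $\lambda=0$,

$$
E(w)=\prod_\pm\frac{\sin\left(w\sqrt{\mu_\pm-k^2}\right)}{\sqrt{\mu_\pm-k^2}}, \tag{10}
$$

which is negative for $k^2$ slightly below $\mu_+-\pi^2/w^2$. Fill the slab with periodic layers of the given Jacobians, in the proportions that define $\bar J$. As the period tends to zero, the coefficients in $Y(z)=z+\int_0^z(z-s)N(s)Y(s)\,ds$ converge weakly. Hence $Y$ converges uniformly, and $E(w)$ tends to Eq. (10). By the Lemma, a finely layered medium has a growing Turing mode.

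Apart from borderline cases, then, no test that uses only $D$, $w$ and the set of local Jacobians can exclude more instabilities than Theorem 1.

### C. Locally uniform background

Two pointwise procedures must be distinguished. The *locally uniform analysis* solves $f=g=0$ at each $z$ and applies Eqs. (4) and (5) to that solution. The *profile analysis* applies them to $J(z)$ evaluated on the true steady state.

For general kinetics even the profile analysis can miss an instability. Take $D=I$, $\sigma=20$ and

$$
J_1=\begin{pmatrix}18&-10\\10&-1\end{pmatrix},\qquad J_2=\begin{pmatrix}0&-1\\1&-5\end{pmatrix}. \tag{11}
$$

Each satisfies Eq. (4) and has $\tau<2m$, so each is stable at all wave numbers. Their mean has eigenvalues $3\pm\sqrt{23}/2$. Fine alternating layers are therefore unstable when $w\ge2$. We shall see that the stoichiometry of the CDIMA reaction rules this out.

## III. CHEMICAL MODEL OF THE CDIMA SYSTEM

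We use the two-variable LRE model on which the stability calculations of Ref. [6] are based. With $u=[\mathrm I^-]$ and $v=[\mathrm{ClO}_2^-]$,

$$
f=b_1-b_2u-4R,\qquad g=b_2u-R,\qquad R=\frac{b_3uv}{h+u^2}. \tag{12}
$$

The reservoir species enter through $b_1=k_{1a}[\mathrm{MA}][\mathrm I_2]/(k_{1b}+[\mathrm I_2])$, $b_2=k_2[\mathrm{ClO}_2]$ and $b_3=k_{3b}[\mathrm I_2]$. Binding of iodide to starch gives $\sigma>1$.

We assume that all profiles are continuous, that $b_2$ and $R_v=\partial R/\partial v$ are positive inside the gel, and that $\sigma D_v\ge D_u$. The last condition holds for the constants of Ref. [6], where $D_u=D_v$. The profiles are otherwise arbitrary. In particular they may be taken from the full seven-species steady state, as is done there.

The nonlinear rate $R$ cancels from $4g-f$, a fact familiar from the uniform model [18]. We therefore set

$$
\phi=D_u\,\delta u,\qquad \psi=4D_v\,\delta v-D_u\,\delta u .
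$$

The first row of Eq. (2), and four times the second row minus the first, become

$$
-\phi''+\kappa\phi=\tau_\lambda\phi-q\psi, \tag{13a}
$$

$$
-\psi''+\kappa\psi=r_\lambda\phi. \tag{13b}
$$

Here $\kappa=k^2+\lambda/D_v$, $\tau_\lambda=\tau-\lambda\eta$, $r_\lambda=r+\lambda\eta$, and

$$
\tau=-\frac{b_2+4R_u}{D_u}-\frac{R_v}{D_v},\qquad q=\frac{R_v}{D_v},\qquad r=\frac{5b_2}{D_u},\qquad \eta=\frac{\sigma}{D_u}-\frac1{D_v}\ge0. \tag{14}
$$

The function $\tau$ is the trace defined in Sec. II A, and $m=\sqrt{qr}$. We also write $m_\lambda=\sqrt{qr_\lambda}$.

In these variables $M$ depends linearly on $(\tau,q,r)$. The stable region $\tau<2\sqrt{qr}$ is convex, because the geometric mean is concave. Averaging stable LRE Jacobians therefore cannot produce a Turing band.

## IV. ANALYSIS

We first derive necessary conditions for a Turing mode, and then sufficient ones. We then examine the locally uniform analysis.

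### A. Necessary conditions for arbitrary gradients

Let $\Lambda_1[V]>\Lambda_2[V]$ be the two largest Dirichlet eigenvalues of the scalar operator $d^2/dz^2+V(z)$.

**Theorem 2.** *Suppose that the LRE model has a Turing mode with wave number $k$ and growth rate $\lambda\ge0$. Then there is a function $\chi\not\equiv0$, vanishing at both faces, such that for every $0\le\vartheta\le1$*

$$
(1-\vartheta^2)\int_0^w(\chi'^2+k^2\chi^2)\,dz\le\int_0^w(\tau_\lambda-2\vartheta m_\lambda)\chi^2\,dz. \tag{15}
$$

*In particular:*

*(a) $\tau\ge2m$ at some interior point.*

*(b) For every $0\le\vartheta<1$,*

$$
k^2\le\Lambda_1\!\left[\frac{\tau-2\vartheta m}{1-\vartheta^2}\right]. \tag{16}
$$

*(c) If $a_{11}+\sigma a_{22}\le0$ throughout the gel, then $\lambda$ solves the local dispersion relation (3) at some point, for some real $K$. It thus cannot exceed the largest local growth rate on the profile.*

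Equation (15) and part (c) are proved in Appendices 1 and 2. Since $\tau_\lambda\le\tau$ and $m_\lambda\ge m$, part (a) follows by setting $\vartheta=1$, and part (b) follows from the Rayleigh principle. The case $\vartheta=0$ is essentially the result of Ref. [15] in the variables $\phi,\psi$. The cases $\vartheta>0$ account for the inhibitor and reach the Turing threshold.

No derivative of any profile appears in these conditions. If the right side of Eq. (16) is negative for one value of $\vartheta$, Turing modes are excluded at all wave numbers. A single scalar ground-state calculation then replaces a scan of the non-self-adjoint problem over $k$.

The bound (16) is attained for gradients of any shape. Let $b_1,b_2,b_3$ be proportional to a common function $\zeta(z)>0$, and hold $u,v$ at the constant solution of $f=g=0$. Then $M(z)$ is $\zeta(z)$ times a constant matrix, which we take to have eigenvalues $\mu_+>\mu_->0$. For $\vartheta=\sqrt{\mu_-/\mu_+}$ the potential in Eq. (16) equals $\mu_+\zeta$. Its ground state, multiplied by the eigenvector for $\mu_+$, is an exact marginal mode with $k^2=\Lambda_1[\mu_+\zeta]$, whenever this number is nonnegative.

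Equation (15) also shows that sufficiently thin locally unstable fronts are harmless. Suppose that $\tau-2m\le-e_0<0$ outside a set of total thickness $\Delta$, and that $\tau-2m\le e_1$ on it, with $e_1\ge0$. Normalize $\|\chi\|=1$ in $L^2$. The choice $\vartheta=1$ gives $e_0\le(e_0+e_1)\Delta\max\chi^2$. The choice $\vartheta=0$ gives $\max\chi^2\le\|\chi\|\,\|\chi'\|\le(\max\tau-k^2)^{1/2}$. A Turing mode therefore requires

$$
\Delta\ge\frac{e_0}{(e_0+e_1)\,(\max\tau-k^2)^{1/2}}. \tag{17}
$$

### B. Sufficient conditions

#### 1. Steep gradients

The LRE model has a growing Turing mode at wave number $k$ if

$$
\left(k^2+\frac{\pi^2}{w^2}\right)\min\left\{\Lambda_1[\tau]-k^2,\;k^2-\Lambda_2[\tau]\right\}>\max q\,\max r. \tag{18}
$$

To see this, put $\lambda=0$ and replace $q$ by $sq$ in Eq. (13a), with $0\le s\le1$. Denote the minimum in Eq. (18) by $G$. A solution vanishing at both faces would obey $G\|\phi\|\le(\max q)\|\psi\|$ and $(k^2+\pi^2/w^2)\|\psi\|\le(\max r)\|\phi\|$, and so would be zero. Thus $E(w)$ keeps its sign as $s$ varies.

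At $s=0$ the system is triangular. Then $E(w)=y_1(w)y_2(w)$, where $y_1''=(k^2-\tau)y_1$, $y_2''=k^2y_2$, $y_i(0)=0$ and $y_i'(0)=1$. Since $\Lambda_2[\tau]<k^2<\Lambda_1[\tau]$, Sturm's oscillation theorem gives $y_1(w)<0$, while $y_2(w)>0$. The Lemma now applies.

#### 2. Slow interior gradients

The next result holds for any two-species kinetics, and it allows steep layers at the faces.

**Theorem 3.** *Fix $0<x_1<x_2<1$, and let $M(z)=M_0(z/w)$ for $x_1w\le z\le x_2w$, with $M_0$ continuous. Assume the following.*

*(i) The largest real eigenvalue $\mu_0$ among the matrices $M_0(x)$ is positive. It is attained at only one point $x_0$, which lies in $(x_1,x_2)$, and it is simple there.*

*(ii) In each feed layer, $z\le x_1w$ and $z\ge x_2w$, $M$ takes its values in a fixed compact convex set of matrices with no eigenvalue in $[\mu_0,\infty)$. It may otherwise vary arbitrarily with $z$ and $w$.*

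*Then for every $\epsilon>0$ and all sufficiently large $w$, there is a growing Turing mode with $|k^2-\mu_0|<\epsilon$.*

The proof is in Appendix 3. For the LRE model, condition (ii) holds for any uniformly bounded layers with $\tau\le cm$, where $0\le c<2$ is fixed. Condition (i) says that Eq. (5) holds somewhere and that the upper edge of the local band has a single highest point, lying in the interior.

In this setting Theorems 2 and 3 together decide the question. There is no Turing mode if $\tau<2m$ everywhere, and there is one if $\tau>2m$ somewhere. This proves, for transverse modes, the criterion obtained formally for longitudinal modes in Refs. [9,10].

### C. Locally uniform stability analysis

The two examples below use Eq. (12) in units with $h=D_u=D_v=1$.

#### 1. A predicted instability that is absent

Take linear reservoir profiles, with malonic acid fed from the left and the other species from the right:

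$$
b_1=10(1-x),\qquad b_2=x,\qquad b_3=\beta x,\qquad x=z/w,\qquad w=\beta^{-1/2}. \tag{19}
$$

As in Ref. [6], $u=v=0$ at both faces.

The locally uniform state has $u=2(1-x)/x$, with $a_{11}=x(3u^2-5)/(1+u^2)$ and $R_v=\beta xu/(1+u^2)$. On $1/4\le x\le1/2$ we have $2\le u\le6$, so that

$$
a_{11}\ge\frac7{20},\qquad R_v\le\frac\beta5,\qquad \frac{15\beta}{296}\le m^2\le\frac\beta2 .
$$

Equations (4) and (5) hold throughout this layer if $\beta\le1/20$ and $\sigma\ge18/\beta$. Its thickness in Turing wavelengths is of order $\beta^{-1/4}$, which is unbounded as $\beta\to0$.

Now consider any nonnegative steady state. It satisfies $-(u+v)''=b_1-5R\le10$, so $v\le5w^2/4$. Hence $R_u\ge-b_3v/8\ge-5x/32$ and $a_{11}\le-3x/8$. Thus $\tau<0$ inside the gel, and Theorem 2 excludes all Turing modes. Appendix 4 shows that a steady state exists and that it has no oscillatory instability either. The failure found in Ref. [6] therefore persists for predicted layers of arbitrarily many wavelengths.

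#### 2. An instability that is missed

Let $\zeta=\zeta_0e^{-z}$, let $\sigma\ge6$ be constant, and take

$$
b_1=\frac{25}2\zeta,\qquad b_2=\frac32,\qquad b_3=\frac{2(1+\zeta^2)}{\zeta}. \tag{20}
$$

Substitution shows that $u=\zeta$, $v=3\zeta/2$ is an exact steady state, with $R=3\zeta$. We use its end values as boundary data, so in this example iodide and chlorite are also fed. The locally uniform state has $u=5\zeta/3$ instead.

As $\zeta_0\to\infty$ at fixed $w$, the two Jacobians tend uniformly to

$$
J_{\rm true}=\begin{pmatrix}21/2&-8\\9/2&-2\end{pmatrix},\qquad J_{\rm loc}=\begin{pmatrix}9/2&-24/5\\3&-6/5\end{pmatrix}. \tag{21}
$$

Both satisfy Eq. (4). For $J_{\rm loc}$ we have $\tau=33/10<6=2m$, so the locally uniform analysis predicts stability at every point and every wave number.

However, $J_{\rm true}$ has eigenvalues $5/2$ and $6$. For any $w>\pi/\sqrt6$, Eq. (10) is negative at some $k$. The sign persists for large finite $\zeta_0$, and the Lemma gives a growing Turing mode.

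For $w=\pi/\sqrt2$ the instability is purely transverse. The allowed values $k_z^2=2,8,18,\dots$ miss the band $(5/2,6)$. The limiting problem is thus strictly stable at $k=0$ and unstable for $1/2<k^2<4$. Stability at $k=0$ also survives the uniformly small change in $J$ at large finite $\zeta_0$.

### D. Discussion

In both examples the error comes from using the wrong base state. Once the true profile is used, Theorem 2 guarantees that a pointwise test cannot miss a Turing mode of the LRE model. It may still report an instability that longitudinal diffusion suppresses, and Eqs. (16) and (17) provide tests for this.

Part (a) of Theorem 2 also has a direct chemical meaning. The self-activation $-R_u=b_3v(u^2-h)/(h+u^2)^2$ is positive only for $u>\sqrt h$. At fixed $b_3v$ it peaks at $u=\sqrt{3h}$, where it equals $b_3v/8h$. A Turing mode thus requires a point at which

$$
u>\sqrt h\qquad\text{and}\qquad v>2hb_2/b_3 .
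$$

For the constants of Ref. [6], $\sqrt h=1.0\times10^{-7}$ M and $\sqrt{3h}\approx1.7\times10^{-7}$ M. The unstable modes computed there sit at iodide minima in the range $(1.0\text{–}2.2)\times10^{-7}$ M. This agreement is suggestive, although our conditions do not determine that range.

Equation (15) uses only the form of Eq. (13). The Schnakenberg and Brusselator models with $D_v\ge D_u$ take the same form under $\psi=-(D_u\delta u+D_v\delta v)$, so Theorem 2 holds for them as well.

## V. CONCLUSIONS

We have shown that the real growth rates of a two-species boundary-fed system are exactly growth rates of averaged uniform systems, whatever the gradients. For the two-variable CDIMA model, this makes the local Turing inequality on the true profile a rigorous necessary condition. The inequality can be sharpened by a scalar eigenvalue test, and it is generically sufficient for slow interior gradients. The locally uniform analysis has neither property.

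The results have three limitations. The theorems concern real eigenvalues, and heterogeneity can separately cause oscillatory instabilities [19]. The proof of Theorem 1 depends on having two dynamical species, so it does not cover perturbations of the reservoir species, which Ref. [6] found numerically to be unimportant. Finally, we have not evaluated the tests on the computed profiles of Ref. [6], nor derived the re-entrant instability windows reported there. Equations (16) and (18) give a means of bounding those windows from outside and inside.

## APPENDIX: DETAILS OF THE TURING INSTABILITY CONDITIONS

### 1. Proof of Eq. (15)

Take a real eigenfunction $(\phi,\psi)$ of Eq. (13). Since $\kappa\ge0$, Eq. (13b) shows that $\phi\not\equiv0$.

We first show that $\phi$ has finitely many zeros. Suppose that $\phi=\phi'=0$ at some $z_0\in[0,w]$. By uniqueness for the initial value problem, $\psi$ and $\psi'$ do not both vanish there. So $q\psi$ has a strict sign on each side of $z_0$, close to $z_0$ and within the gel. Variation of constants in Eq. (13a) gives

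$$
\phi(z)=\int_{z_0}^z(z-s)[1+o(1)]\,q(s)\psi(s)\,ds,
$$

which is nonzero for $z\ne z_0$ nearby. All zeros are therefore isolated.

Let $0=z_0<z_1<\dots<z_n=w$ be the faces together with the points where $\phi$ changes sign. Let $s_j$ be the sign of $\phi$ on $(z_{j-1},z_j)$. Choose the smallest $j\ge1$ with $s_j\psi(z_j)\ge0$, which exists because $\psi(w)=0$. Then $s_j\psi(z_{j-1})\ge0$ as well. For $j=1$ this is the boundary condition, and for $j>1$ it follows from minimality and $s_j=-s_{j-1}$.

After an overall change of sign, we have an interval $\mathcal I=(z_{j-1},z_j)$ on which $\phi\ge0$, with $\phi=0$ and $\psi\ge0$ at both ends. The strong maximum principle for Eq. (13b) gives $\psi>0$ inside $\mathcal I$.

Put $Q=\int_{\mathcal I}(\phi'^2+\kappa\phi^2)\,dz$. Multiplying Eq. (13a) by $\phi$ and integrating gives

$$
Q=\int_{\mathcal I}(\tau_\lambda\phi^2-q\psi\phi)\,dz. \tag{A1}
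$$

Next multiply Eq. (13b) by $\phi^2/(\psi+\epsilon)$, with $\epsilon>0$, and integrate by parts. Picone's identity,

$$
\psi'\left(\frac{\phi^2}{\psi+\epsilon}\right)'=\phi'^2-\left(\phi'-\frac{\phi\psi'}{\psi+\epsilon}\right)^2,
$$

and the limit $\epsilon\to0$ give

$$
Q\ge\int_{\mathcal I}r_\lambda\,\frac{\phi^3}{\psi}\,dz. \tag{A2}
$$

Subtract $\vartheta^2$ times Eq. (A2) from Eq. (A1), and use $q\psi\phi+\vartheta^2r_\lambda\phi^3/\psi\ge2\vartheta m_\lambda\phi^2$. The result is

$$
(1-\vartheta^2)Q\le\int_{\mathcal I}(\tau_\lambda-2\vartheta m_\lambda)\phi^2\,dz.
$$

Take $\chi=\phi$ on $\mathcal I$ and $\chi=0$ elsewhere. Since $\kappa\ge k^2$, Eq. (15) follows. ∎

### 2. Proof of Theorem 2(c)

By Eq. (15) with $\vartheta=1$, there is an interior point at which $\tau_\lambda\ge2m_\lambda$. At this point $\tau_s\ge2m_s>0$ for all $0\le s\le\lambda$. The polynomial $\mathcal P_s(y)=y^2-\tau_sy+m_s^2$ therefore has positive real roots. By Eq. (13),

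$$
D_uD_v\,\mathcal P_s(K^2+s/D_v)=\det(K^2D+s\Sigma-J).
$$

At $K=0$ the right side is $\sigma s^2-(a_{11}+\sigma a_{22})s+\det J>0$, so $s/D_v$ is never a root. It lies below both roots at $s=0$, and by continuity it still does so at $s=\lambda$. A root of $\mathcal P_\lambda$ thus equals $K^2+\lambda/D_v$ for some $K^2>0$, which is Eq. (3). ∎

### 3. Proof of Theorem 3

Set $\lambda=0$ and $\kappa=k^2$, so that $N=\kappa-M$. By the Lemma, it suffices to find $\kappa$ near $\mu_0$ with $E(w)<0$. A constant change of basis leaves $E$ unchanged, so we take $M_0(x_0)=\mathrm{diag}(\mu_0,\mu_1)$, with $\mu_1<\mu_0$. The six quantities $\Pi=(E,P,F)$ obey the linear system

$$
E'=\mathrm{tr}\,P,\qquad P'=EN+F,\qquad F'=\mathrm{tr}(N\,\mathrm{adj}\,P). \tag{A3}
$$

Fix a small $d>0$ and call $|z/w-x_0|\le d$ the center. There $\gamma(z)=\|M(z)-M_0(x_0)\|$ has a bound $\gamma_0>0$ that tends to zero with $d$. Put $\kappa_+=\mu_0+C_0\gamma_0$, where $C_0$ is a constant, independent of $d$, chosen below.

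By compactness we can choose $\kappa_-\in(\mu_0-\gamma_0,\mu_0)$ with the following property. For $\kappa\ge\kappa_-$, the matrix $\kappa-M$ has no eigenvalue in $(-\infty,0]$, either when $M=M_0(x)$ with $|x-x_0|\ge d$ or when $M$ belongs to one of the convex sets in (ii). All estimates below are uniform for $\kappa_-\le\kappa\le\kappa_+$.

*Constant coefficients.* Such a matrix $N$ has the square root

$$
S=\frac{N+\sqrt{\det N}}{\left(\mathrm{tr}\,N+2\sqrt{\det N}\right)^{1/2}}, \tag{A4}
$$

whose eigenvalues $s_1,s_2$ have positive real parts. For constant $N$, the exponents of Eq. (A3) are $\pm s_1\pm s_2$ and $0$ (twice). The exponent $\mathrm{tr}\,S$ is therefore simple and strictly dominant. Substitution, using $S^2=(\mathrm{tr}\,S)S-\det S$, shows that its right eigenvector is $(1,S,\det S)$ and its left eigenvector is

$$
\ell(\Pi)=F+\mathrm{tr}(S\,\mathrm{adj}\,P)+E\det S.
$$

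*The feed layer.* Let $\mathcal C$ be the convex hull of $I$ and the matrices $\kappa-M$, with $M$ in the set allowed by (ii). It is compact, and the determinant has a positive lower bound on it. By Eq. (8), as long as $E,F>0$ we have $P=\omega X$ with $X\in\mathcal C$ and $\omega=\int_0^z(E+F)\,dz$. Then $EF=\omega^2\det X>0$, so $E$ and $F$ remain positive up to $z=x_1w$.

At that point Eq. (A4) shows that $S$ is a positive multiple of a member of $\mathcal C$, with a factor bounded away from zero. Hence

$$
E\,\ell(\Pi)=\det(P+ES)\ge c\,(\omega+E)^2 .
$$

Also $|\Pi|\le C(E+\omega+\omega^2/E)$. It follows that $\ell(\Pi)\ge c_1|\Pi|$, with $c_1>0$ independent of $w$ and of the profile in the layer.

*The slowly varying region.* Decrease $c_1$ if necessary, so that every dominant eigenvector in this region satisfies $\ell\ge2c_1|\Pi|$. The dominant exponent has a uniform gap. For any tolerance there is thus a length $T$ such that propagation with constant $N$, over a distance between $T$ and $2T$, brings the direction of every vector with $\ell\ge c_1|\Pi|$ within that tolerance of the dominant direction.

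Divide $[x_1w,(x_0-d)w]$ into pieces of such lengths. As $w\to\infty$, the variation of $N$ over each piece tends uniformly to zero. By induction over the pieces, $\Pi$ enters the center with a direction arbitrarily close to $(1,S,\det S)$.

*The center.* Here $N=\mathrm{diag}(n,\nu^2)+O(\gamma)$, with $n=\kappa-\mu_0$ and $\nu=\sqrt{\kappa-\mu_1}$. Define

$$
A_\pm=\nu P_{22}\pm\nu^2E,\qquad B_\pm=F\pm\nu P_{11},
$$

$$
\xi=(A_+,B_+),\qquad \rho=(A_-,B_-,\sqrt2\,\nu P_{12},\sqrt2\,\nu P_{21}).
$$

Up to terms $O(\gamma)(|\xi|+|\rho|)$, Eq. (A3) reads

$$
A_\pm'=\nu(\pm A_\pm+B_\pm),\qquad B_\pm'=\pm\nu B_\pm+\frac n\nu A_\pm,\qquad P_{12}'=P_{21}'=0 .
$$

For small $d$ we have $|n|\le\nu^2/2$. Within the cone $|\rho|\le|\xi|/2$ this gives $|\xi|'\ge(\nu/4-C\gamma)|\xi|$ and $|\rho|'\le C\gamma|\xi|$, so the cone is invariant. Writing $\xi=|\xi|(\sin\theta,\cos\theta)$, we find

$$
\theta'=\nu\cos^2\theta-\frac n\nu\sin^2\theta+O(\gamma). \tag{A5}
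$$

As $d\to0$, the matrix $S$ at the entrance tends to $\mathrm{diag}(0,\nu)$. For small $d$ and then large $w$, $\Pi$ therefore enters inside the cone, with $|\theta-\pi/2|<\pi/4$. The angle is continuous in $z$ and $\kappa$. It stays positive, because $\theta'>0$ wherever $\sin\theta=0$.

Choose $C_0$ so that, at $\kappa=\kappa_+$, Eq. (A5) gives $\theta'<0$ wherever $\cos\theta=0$. Then $\theta(x_0w)<3\pi/2$ at $\kappa_+$. At $\kappa=\kappa_-$ we have $n<0$, and $\theta'$ has a positive lower bound in a fixed neighborhood of $x_0$, where $\gamma$ is small compared with $|n|$. So $\theta(x_0w)\to\infty$ as $w\to\infty$ at $\kappa_-$.

*Matching.* Repeat the construction from the right face in the variable $w-z$, and mark its quantities with a tilde. The Wronskian of the four solutions is constant and equals $E(w)$. Expanding it at $z=x_0w$ gives

$$
E(w)=E\tilde F+F\tilde E+\mathrm{tr}(P\,\mathrm{adj}\,\tilde P).
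$$

In the variables above, this implies

$$
\left|\,2\nu^2E(w)-|\xi||\tilde\xi|\sin(\theta+\tilde\theta)\,\right|\le|\rho||\tilde\rho|\le\tfrac14|\xi||\tilde\xi| .
$$

The sum $\theta+\tilde\theta$ is below $3\pi$ at $\kappa_+$, and it exceeds $7\pi/2$ at $\kappa_-$ for large $w$. At some intermediate $\kappa$ it equals $7\pi/2$, and there $E(w)<0$. Taking $d$ small enough ensures $|\kappa-\mu_0|<\epsilon$. ∎

### 4. Existence and stability for Eq. (19)

Given continuous $u,v\ge0$, solve

$$
-U''+\left(b_2+\frac{4b_3v}{1+u^2}\right)U=b_1,\qquad -V''+\frac{b_3u}{1+u^2}V=b_2U,
$$

with zero boundary values. The maximum principle gives $0\le U\le5w^2/4$ and $0\le V\le5w^4/32$. The map $(u,v)\mapsto(U,V)$ is continuous and compact on this set, so Schauder's theorem gives a steady state.

On any nonnegative steady state, the bound $R_u\ge-5x/32$ implies $|a_{21}|\le\frac{37}{12}|a_{11}|$. Also $|a_{12}|\le2\beta$, and $a_{11},a_{22}\le0$. If $\mathrm{Re}\,\lambda\ge0$, Kato's inequality [20] applied to Eq. (2) gives, in the sense of distributions,

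$$
-|\delta u|''+|a_{11}||\delta u|\le2\beta|\delta v|,\qquad -|\delta v|''\le\tfrac{37}{12}|a_{11}||\delta u| .
$$

Multiply each inequality by $\sin(\pi z/w)$ and integrate, using $w^{-2}=\beta$. Combining the results gives

$$
\left(\pi^2-\tfrac{37}{6}\right)\beta\int_0^w|\delta v|\sin(\pi z/w)\,dz\le0 .
$$

Hence $\delta v=0$, and then $\delta u=0$. Every eigenvalue therefore has negative real part, for every $k$ and every $\sigma$. ∎
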